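\documentclass[11pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremBa}{Bahadur's theorem}
\newtheorem*{TheoremAl}{Aleksandrov's theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathscr F}
\newcommand{\X}{\mathfrak X}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks

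\title[Contractive projections on vector-valued Hardy spaces]{Contractive projections on vector-valued Hardy spaces for $0<p\leq\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be a separable Hilbert space. For every $0<p\leq\infty$, $p\neq2$, we list the contractive projections on the Hardy space $H^p(\HH)$ whose range is not a Hilbert space, assuming $w^*$-continuity when $p=\infty$, and we find the form of the remaining ones. This extends a theorem of Fu, Guo, and Li, which is the case $\HH=\C$, $1\leq p<\infty$. Two consequences are new already for scalar functions. For $0<p<1$, the identity is the only contractive projection on $H^p$ of rank greater than one; this proves a conjecture of the same authors in a stronger form. Every 1-complemented subspace of $L^1/H^1_0$ of dimension greater than one is isometric to $L^1/H^1_0$.
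\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{contractive projection} on a Banach or quasi-Banach space is an idempotent operator of norm one, and its range is called a \emph{1-complemented subspace}. The model for a classification of such operators is the work of R. G. Douglas \cite{Do} and T. And\^o \cite{An}, which reduces contractive projections on $L^p$, $p\neq 2$, to conditional expectations. Y. Raynaud \cite{Ray} treated $L^p$-spaces of functions with values in a Hilbert space. There the ranges are isometric to $\ell^p$-sums of Hilbert-valued $L^p$-spaces.

For analytic functions, the first results concerned finite rank. P. Wojtaszczyk \cite[Theorem 4.3 and Corollary 4.4]{Wo} studied finite rank contractive projections on $H^\infty$ and on the disc algebra, and deduced that $L^1/H^1_0$ has no 1-complemented subspace of finite dimension greater than one. F. Lancien, B. Randrianantoanina, and E. Ricard \cite{LRR} proved the same for $H^p$, $1\leq p<\infty$, $p\neq2$. The contractive projections given by Fourier multipliers were found, in any number of variables and for $1\leq p\leq\infty$, by O. F. Brevig, J. Ortega-Cerd\`a, and K. Seip \cite{BOS}.

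The closest predecessor of this paper is the theorem of X. Fu, K. Guo, and D. Li \cite[Theorem 1.2]{FGL}. It says that, for $1\leq p<\infty$ and $p\neq 2$, the contractive projections of rank greater than one on the scalar space $H^p$ are certain weighted conditional expectations with respect to an inner function. In a sequel \cite[Theorem 1.3]{FGL2} these authors considered $0<p<1$. They showed that a contractive projection $P$ with $P\one=\one$, for which all the functions $Pz^n$ are bounded, is the identity or the evaluation at the origin. They conjectured that the boundedness hypothesis is unnecessary \cite[end of Section 3]{FGL2}. We know of no earlier classification for $p<1$, for $p=\infty$, or for vector-valued functions.

\subsection{Main Results}

We treat all exponents $p\neq2$, and we allow values in a separable complex Hilbert space $\HH$. The Hardy space of $\HH$-valued analytic functions on $\D$ is denoted by $H^p(\HH)$ and regarded as a subspace of $L^p(\HH)=L^p(\T,m;\HH)$, where $m$ is normalized arc length. A bounded analytic function $\Theta:\D\to B(\KK,\HH)$ is \emph{inner} if its strong boundary values are isometries almost everywhere. Throughout, $\KK$ denotes a nonzero separable Hilbert space.

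The following set of parameters does not depend on $p$.

\begin{definition}\label{def}
Let $\X(\HH)$ be the set of triples $(\eta,G,\Theta)$ such that:
\begin{enumerate}
\item $\eta$ is either a scalar inner function vanishing at the origin, or $\eta=0$;
\item $G$ is a scalar outer function with $\|G\|_2=1$;
\item $\Theta:\D\to B(\KK,\HH)$ is inner, for some $\KK$, and
\begin{equation}\label{orth}
G\Theta x\in H^2(\HH)\ominus\eta H^2(\HH),\qquad x\in\KK.
\end{equation}
\end{enumerate}
Given $p$, put $w=|G|^2$ and $F=G^{2/p}$, so that $F=\one$ when $p=\infty$. Set
\begin{align*}
P_{\eta,G,\Theta}f&:=F\,\Theta\,\E_w\big(\Theta^*f/F\,\big|\,\eta\big),\\
H^p_{\eta,G,\Theta}&:=\{F\,\Theta\,(y\circ\eta):y\in H^p(\KK)\}.
\end{align*}
Here $\E_w(\cdot|\eta)$ is the conditional expectation given $\eta$ for the measure $w\,dm$. If $\eta=0$, it is integration against $w\,dm$, condition \eqref{orth} is void, and $H^p_{0,G,\Theta}=F\Theta\KK$.
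\end{definition}

We call a space \emph{Hilbertian} if it is isometric to a Hilbert space. Projections with Hilbertian range play the role that rank one projections play in the scalar theory.

\begin{theorem}\label{main}
Let $0<p\leq\infty$, $p\neq2$, and let $P$ be an operator on $H^p(\HH)$, assumed $w^*$-continuous if $p=\infty$. Then $P$ is a contractive projection with non-Hilbertian range if and only if:
\begin{enumerate}
\item for $1\leq p\leq\infty$, $P$ is the restriction of $P_{\eta,G,\Theta}$ for some $(\eta,G,\Theta)\in\X(\HH)$ with $\eta\neq0$;
\item for $0<p<1$, $(Pf)(z)=\Pi f(z)$ for a fixed nonzero orthogonal projection $\Pi$ of $\HH$.
\end{enumerate}
In the first case the range is $H^p_{\eta,G,\Theta}$, and it is isometric to $H^p(\KK)$.
\end{theorem}

For $\HH=\C$ and $1\leq p<\infty$ this is \cite[Theorem 1.2]{FGL}, whose function $\varphi$ is our $F\Theta$. A simple triple that mixes coordinates is $\eta=z^2$, $G=\one$, $\Theta=2^{-1/2}(1,z)^{T}$. The remaining projections are described next.

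\begin{theorem}\label{hilb}
Under the same assumptions, $P$ is a contractive projection with Hilbertian range if and only if:
\begin{enumerate}
\item for $1\leq p<\infty$, $P$ is the restriction of $P_{0,G,\Theta}$ for some $(0,G,\Theta)\in\X(\HH)$;
\item for $p=\infty$, $Pf=\Theta\int\Theta^*f\,w\,dm$, where $w$ is a probability density and $\Theta:\D\to B(\KK,\HH)$ is a contractive analytic function that is isometric almost everywhere on $\{w>0\}$;
\item for $0<p<1$, $P$ is the continuous extension of $P_{0,G,\Theta}$ from $FH^\infty(\HH)$, where $(0,G,\Theta)\in\X(\HH)$ satisfies
\begin{equation}\label{small}
\Big|\int\Theta^*u\,w\,dm\Big|^p\leq\int|u|^pw\,dm,\qquad u\in H^\infty(\HH).
\end{equation}
\end{enumerate}
In particular, if $\HH=\C$, a Hilbertian range has dimension one.
\end{theorem}

These statements have two limitations. We do not determine which pairs $(G,\Theta)$ satisfy \eqref{small}. For $\HH=\C$ this is the problem of finding the extremal functions of all linear functionals on $H^p$, $p<1$; see \cite{BS} for the coefficient functionals. Also, we do not classify the projections on $H^\infty$ that fail to be $w^*$-continuous. An example in the Appendix shows that Theorem \ref{main} is false for them.

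\begin{corollary}\label{corsmall}
Let $0<p<1$. A contractive projection $P$ on $H^p$ is the identity or has rank one. If $P\one=\one$ and $P$ is not the identity, then $Pf=f(0)$.
\end{corollary}

The second assertion is the conjecture of \cite{FGL2}. At the other end of the scale we obtain an extension of \cite[Corollary 4.4]{Wo} to subspaces of arbitrary dimension.

\begin{corollary}\label{corpre}
Every 1-complemented subspace of $L^1/H^1_0$ of dimension greater than one is isometric to $L^1/H^1_0$.
\end{corollary}

The $\ell^p$-sums in Raynaud's theorem have no analytic counterpart.

\begin{corollary}\label{cortype}
Let $0<p<\infty$, $p\neq2$. Up to isometry, the 1-complemented subspaces of $H^p(\HH)$ are exactly the spaces $\KK$ and $H^p(\KK)$ with $\dim\KK\leq\dim\HH$. If $p\geq1$, every contractive projection on $H^p(\HH)$ extends to one on $L^p(\HH)$.
\end{corollary}

To reach exponents below one we prove the following extension theorem. For $p\geq1$ it is contained in \cite[Theorem 1.6]{FGL}. For $p<1$, a version that also requires $Pf$ to be bounded is \cite[Theorem 1.1]{FGL2}.

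\begin{theorem}\label{ext}
Let $0<p<\infty$, $p\notin2\mathbb N$, let $\mu$ be a probability measure, and let $X\subseteq L^p(\mu)$ be a subspace with $\one\in X$. If a contractive projection $P$ on $X$ fixes $\one$, and $\FF$ is the $\sigma$-algebra generated by $\Ran P$, then
$$Pf=\E(f|\FF),\qquad f\in X\cap L^\infty(\mu).$$
\end{theorem}

Section 2 collects the tools, and Section 3 proves Theorem \ref{ext}. Section 4 treats finite $p$. Its main point is that a scalar multiplier, compressed to the range of $P$, is again a scalar multiplier. In Section 5 we show that a $w^*$-continuous contractive projection on $H^\infty(\HH)$ with non-Hilbertian range commutes with an inner function, and we use this to reduce $p=\infty$ to $p=1$. We do not assume the results of \cite{FGL,FGL2}, but we use several of their ideas, and we say so where they occur.

\vspace{0.3cm}

\noindent{\bf Notation.} The norm of a vector $x$ in $\HH$ or $\KK$ is $|x|$, and inner products are linear in the first variable. For vector functions, $|f|$ and $\la f,g\ra$ are taken pointwise. Relations between functions hold almost everywhere, and all $\sigma$-algebras are complete. On $\T$, the symbol $\E$ without a subscript refers to the measure $m$.

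\section{Preliminaries}

\subsection{Hardy Spaces}

We use the following standard facts; see \cite{Ga} and \cite[Chapter 4]{RR}.
\begin{enumerate}
\item[(H1)] If $0\neq f\in H^p(\HH)$, then $\log|f|\in L^1$. Hence a function in $H^p(\HH)$ is determined by its values on any set of positive measure.
\item[(H2)] If $f\in H^p(\HH)$, $F$ is a scalar outer function, and $f/F$ is bounded on $\T$, then $f/F\in H^\infty(\HH)$.
\item[(H3)] For $p<\infty$, the polynomials are dense in $H^p(\HH)$, and so is $FH^\infty(\HH)$ for every outer $F\in H^p$.
\item[(H4)] A real function $u\in L^1$ with $\int hu\,dm=0$ for all $h\in H^\infty$ is zero.
\item[(H5)] An inner function $\eta$ with $\eta(0)=0$ preserves $m$. Since $\bar z^n=\bar\eta^n(\eta/z)^n$, the space $\bigcup_n\bar\eta^nH^\infty(\HH)$ contains all $\HH$-valued trigonometric polynomials.
\end{enumerate}

The next lemma is a local form of the power trick used in \cite{FGL}.

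\begin{lemma}\label{power}
Let $0<p<\infty$, and let $f_n\in H^p(\HH)$, $n\geq0$, satisfy $f_0\neq0$ and $\|f_n\|_p\leq Cc^n$. Suppose that, for some scalar function $s$, we have $f_n=s^nf_0$ for all $n$ on a set $A$ of positive measure. Then there is $a\in H^\infty$ with $\|a\|_\infty\leq c$ such that $f_n=a^nf_0$ on $\T$ for all $n$.
\end{lemma}

\begin{proof}
Choose $x\in\HH$ such that $\phi_0=\la f_0,x\ra$ is not the zero function, and put $\phi_1=\la f_1,x\ra$. The identity $\phi_0^nf_n=\phi_1^nf_0$ holds on $A$, and hence in $\D$ by (H1). Point evaluations are bounded on $H^p(\HH)$, so the meromorphic function $a=\phi_1/\phi_0$ satisfies $|a(z)|^n|f_0(z)|\leq C_zc^n$ wherever $\phi_0(z)\neq0$. Taking $n$-th roots gives $|a|\leq c$ off a discrete set, and the singularities of $a$ are removable.
\end{proof}

\subsection{Conditional Expectations}

We need two classical theorems, from \cite{Ba} and \cite{Al}.

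\begin{TheoremBa}
Let $\mu$ be a finite measure. A contractive projection on $L^2(\mu)$ that fixes $\one$ and preserves nonnegative functions is a conditional expectation.
\end{TheoremBa}

\begin{TheoremAl}
Let $\FF$ be a nontrivial $\sigma$-algebra of measurable subsets of $\T$ such that $\E(\cdot|\FF)$ maps $H^2$ into itself. Then $\FF$ is generated by an inner function $\eta$ with $\eta(0)=0$.
\end{TheoremAl}

\subsection{Averaging Operators}

By an \emph{averaging operator} we mean a linear contraction $R:H^\infty\to H^\infty$ such that
$$R\one=\one,\qquad R(h\,Rh')=Rh\cdot Rh',\quad h,h'\in H^\infty,$$
and such that $Rh_n\to0$ in the $w^*$-topology whenever $h_n\to0$ boundedly almost everywhere. The last paragraph of the following proof is the argument of \cite[Section 4.2]{FGL}.

\begin{lemma}\label{avg}
Let $R$ be an averaging operator. There is a probability density $w$ with $(Rh)(0)=\int hw\,dm$ for all $h\in H^\infty$. If $\Ran R$ contains a nonconstant function, then $\log w\in L^1$, and there is an inner function $\eta$ with $\eta(0)=0$ such that
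$$\E(w|\eta)=\one,\qquad Rh=\E_w(h|\eta),\quad h\in H^\infty.$$
\end{lemma}

\begin{proof}
For $z\in\D$, the functional $h\mapsto(Rh)(z)$ is unital and contractive. On the disc algebra it is therefore given by a probability measure $\nu_z$ on $\T$. Let $K\subseteq\T$ be a closed null set, and let $a$ be a function in the disc algebra that peaks on $K$ (Fatou's theorem). Then $\nu_0(K)=\lim_n R(a^n)(0)=0$. Thus $\nu_0=w\,dm$, and approximation by Fej\'er means gives the first assertion.

The operator $R$ is a projection, and its range $\mathcal A$ is an algebra. Suppose that $\mathcal A_0=\{a\in\mathcal A:a(0)=0\}$ contains some $a\neq0$. Then $\int haw\,dm=(Rh)(0)\,a(0)=0$ for all $h\in H^\infty$. So $aw$ is a nonzero element of $H^1$, and $\log w\in L^1$.

For a trigonometric polynomial $u=h+\ol{h'}$, with $h,h'$ analytic, put $Qu=Rh+\ol{Rh'}$. In the disc, $(Qu)(z)=\int u\,d\nu_z$. Hence $Q$ is positive, $\|Qu\|_\infty\leq\|u\|_\infty$, and $|Qu|^2\leq Q(|u|^2)$. The first assertion and $R^2=R$ give
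\begin{equation}\label{twoint}
\int Qu\,dm=\int uw\,dm=\int(Qu)\,w\,dm.
\end{equation}
Thus $Q$ extends to a positive contraction on $L^2(w\,dm)$. Using Fej\'er means again, we see that $Q=R$ on $H^\infty$, so that $Q^2=Q$, and that \eqref{twoint} holds for all $u\in L^\infty$. By Bahadur's theorem, $Q=\E_w(\cdot|\FF)$ for a nontrivial $\sigma$-algebra $\FF$. By \eqref{twoint}, the measures $m$ and $w\,dm$ agree on $\FF$.

It follows that $\mathcal A+\{\bar a:a\in\mathcal A_0\}$ is dense in $L^2(\FF,m)$. The first summand lies in $H^2$, and the second is orthogonal to $H^2$. So the orthogonal projection $\E(\cdot|\FF)$ maps $H^2$ into itself, and Aleksandrov's theorem provides $\eta$.
\end{proof}

\section{The Extension Theorem}

\subsection{Automatic Integrability}

When $p<1$, it is not clear at the outset that $Pf$ is integrable, even for bounded $f$. We settle this by combining circular means with Fatou's lemma, a device that F. Forelli \cite{Fo} used for isometries.

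\begin{lemma}\label{square}
Let $0<p<1$, let $\mu$ be a probability measure, and let $e,u,v\in L^p(\mu;\HH)$, with $|e|=1$ and $u$ bounded. If $\|e+tv\|_p\leq\|e+tu\|_p$ for all $t\in\C$, then $v\in L^2(\mu;\HH)$.
\end{lemma}

\begin{proof}
For $a,b\in\HH$ with $|a|=1$, and $r>0$, put
$$D_r(a,b)=\frac1{r^2}\Big(\int_\T|a+r\zeta b|^p\,dm(\zeta)-1\Big).$$
Since $|a+r\zeta b|\geq|1+r\zeta\la b,a\ra|$, subharmonicity gives $D_r\geq0$. By Taylor's formula,
$$\lim_{r\to0}D_r(a,b)=\frac p2|b|^2+\frac p2\Big(\frac p2-1\Big)|\la b,a\ra|^2,$$
uniformly in $a$ and for $b$ in bounded sets. The limit lies between $\frac{p^2}4|b|^2$ and $\frac p2|b|^2$. The hypothesis gives $\int D_r(e,v)\,d\mu\leq\int D_r(e,u)\,d\mu$, so Fatou's lemma yields $\frac{p^2}4\|v\|_2^2\leq\frac p2\|u\|_2^2$.
\end{proof}

\subsection{Proof of the Extension Theorem}

The Fourier transform is used here as in \cite[Section 3.1]{FGL}; compare \cite{Ru}. We smooth the function $|z|^p$ before differentiating, which allows any $p>0$.

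\begin{proof}[Proof of Theorem \ref{ext}]
Let $f\in X$ be bounded and put $k=f-Pf$. Then $k\in L^{\max(p,1)}(\mu)$; for $p<1$ this is Lemma \ref{square} with $e=\one$, $u=f$, $v=Pf$. Fix $g\in\Ran P$.

For a Schwartz function $\chi$ on $\C$, let $\Phi_\chi(z)=\int|z-a|^p\chi(a)\,dA(a)$, where $A$ is area measure. This function is smooth. As $|z|^{p-1}$ is locally integrable,
\begin{equation}\label{grad}
|\nabla\Phi_\chi(z)|\leq C_\chi(1+|z|)^{\max(p-1,0)},
\end{equation}
where $C_\chi$ is a continuous seminorm of $\chi$. We have $P(g-a+tk)=g-a$ for all $a,t\in\C$. So if $\chi\geq0$, the function
$$t\mapsto\int\Phi_\chi(g+tk)\,d\mu=\int\|g-a+tk\|_p^p\,\chi(a)\,dA(a)$$
has a minimum at $t=0$. By \eqref{grad} we may differentiate under the integral sign. With $\partial=\partial/\partial z$, we get
\begin{equation}\label{crit}
\int(\partial\Phi_\chi)(g)\,k\,d\mu=0.
\end{equation}
Nonnegative test functions span a dense subspace of the Schwartz class, so \eqref{crit} holds for every $\chi$.

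Away from the origin, the Fourier transform of $\partial|z|^p$ is $c_p\,\bar\xi\,|\xi|^{-p-2}$, where $c_p$ is a nonzero multiple of $1/\Gamma(-p/2)$; see \cite{GS}. Since $p\notin2\mathbb N$, we have $c_p\neq0$. Hence every $\psi$ with $\widehat\psi\in C_c^\infty(\C\setminus\{0\})$ is of the form $\partial\Phi_\chi$. By \eqref{crit}, the Fourier transform of the finite measure $g_*(k\,d\mu)$ vanishes off the origin. In particular,
$$\int e^{i\re g}\,k\,d\mu=0,\qquad g\in\Ran P.$$
The functions $e^{i\re g}$ span a self-adjoint unital algebra that generates $\FF$, and this algebra is therefore $w^*$-dense in $L^\infty(\FF)$. Thus $\E(k|\FF)=0$. As $Pf$ is $\FF$-measurable, the theorem follows.
\end{proof}

\section{\texorpdfstring{Contractive Projections on $H^p(\HH)$}{Contractive Projections on Hp(H)}}

We first check that the triples of Definition \ref{def} give contractive projections. The computation is the vector form of \cite[Proposition 4.2 and Theorem 4.4]{FGL}.

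\begin{lemma}\label{triple}
Let $0<p\leq\infty$. Let $\eta\neq0$ and $G$ satisfy conditions (1) and (2) of Definition \ref{def}, and let $\Theta$ be inner. Then \eqref{orth} implies $\E(w|\eta)=\one$. Moreover, whenever $\E(w|\eta)=\one$:
\begin{enumerate}
\item $V:y\mapsto F\Theta(y\circ\eta)$ is an isometry of $H^p(\KK)$ into $H^p(\HH)$;
\item \eqref{orth} holds if and only if, for each $u\in H^\infty(\HH)$, we have $\E_w(\Theta^*u|\eta)=y\circ\eta$ with $y\in H^\infty(\KK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $x$ and $n\geq1$, \eqref{orth} gives $\int\eta^nw\,dm=\int\la\eta^nG\Theta x,G\Theta x\ra\,dm=0$. So $\eta$ carries $w\,dm$ to $m$, which by (H5) is equivalent to $\E(w|\eta)=\one$. This last property gives (1) at once. For (2), write $\E_w(\Theta^*u|\eta)=y\circ\eta$ with $y\in L^\infty(\KK)$. Then
$$\la\widehat y(-n),x\ra=\int\eta^n\la u,\Theta x\ra\,w\,dm=\int\la\eta^nGu,G\Theta x\ra\,dm,\qquad n\geq1,$$
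and the functions $Gu$ are dense in $H^2(\HH)$.
\end{proof}

Consequently $H^p_{\eta,G,\Theta}$ is isometric to $H^p(\KK)$ if $\eta\neq0$, and it is clearly isometric to $\KK$ if $\eta=0$. For $p\neq2$ the space $H^p(\KK)$ is not Hilbertian, since $\|1+z\|_p=\|1-z\|_p\neq\sqrt2$.

\begin{theorem}[Sufficiency]\label{suff}
Let $1\leq p\leq\infty$ and $(\eta,G,\Theta)\in\X(\HH)$. Then $P_{\eta,G,\Theta}$ is a contractive projection on $L^p(\HH)$, $w^*$-continuous if $p=\infty$, and it maps $H^p(\HH)$ onto $H^p_{\eta,G,\Theta}$.
\end{theorem}

\begin{proof}
The map $v\mapsto F\Theta v$ is an isometry of $L^p(w\,dm;\KK)$ into $L^p(\HH)$, with contractive left inverse $f\mapsto\Theta^*f/F$. The operator $\E_w(\cdot|\eta)$ is a contractive projection on $L^p(w\,dm;\KK)$. All three maps are $w^*$-continuous when $p=\infty$. This proves the first assertion. The projection fixes the closed subspace $H^p_{\eta,G,\Theta}$. It maps $FH^\infty(\HH)$ into this subspace, by Lemma \ref{triple} if $\eta\neq0$ and trivially if $\eta=0$. For finite $p$ we conclude by (H3).
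\end{proof}

The rest of this section proves the converse for finite $p$.

\begin{theorem}[Necessity for finite $p$]\label{nec}
Let $0<p<\infty$, $p\neq2$, and let $P$ be a contractive projection on $H^p(\HH)$ with range $M$. There is $(\eta,G,\Theta)\in\X(\HH)$ such that $M=H^p_{\eta,G,\Theta}$ and $P=P_{\eta,G,\Theta}$ on $FH^\infty(\HH)$. If $p<1$ and $\eta\neq0$, then $Pf=\Pi f$ for an orthogonal projection $\Pi$ of $\HH$.
\end{theorem}

Theorems \ref{suff} and \ref{nec} give Theorems \ref{main} and \ref{hilb} for finite $p$. Indeed, $FH^\infty(\HH)$ is dense, $f\mapsto\Pi f$ is always contractive, and \eqref{small} says precisely that $P_{0,G,\Theta}$ is contractive on $FH^\infty(\HH)$.

\subsection{Step I: Compression of Scalar Multipliers}

\begin{proposition}\label{compress}
There is an averaging operator $R$ such that, for all $h\in H^\infty$ and $g\in M$,
\begin{equation}\label{module}
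P(hg)=(Rh)\,g\qquad\text{and}\qquad\int h|g|^p\,dm=\int(Rh)|g|^p\,dm.
\end{equation}
\end{proposition}

\begin{proof}
We pass to scalar functions by the classical Gaussian embedding. Let $(e_j)$ be an orthonormal basis of $\HH$. Let $(\gamma_j)$ be independent, rotation invariant complex Gaussian variables on a probability space $\Omega$, with $\|\gamma_j\|_p=1$. Then
$$Jf(z,\omega)=\sum_j\la f(z),e_j\ra\,\gamma_j(\omega)$$
defines an isometry of $H^p(\HH)$ into $L^p(\T\times\Omega)$, because $Jf(z,\cdot)$ is distributed as $|f(z)|\gamma_1$. We have $J(hf)=hJf$. By (H1), $Jf\neq0$ almost everywhere if $f\neq0$.

Fix $h\in H^\infty$ and define $T:M\to M$ by $Tg=P(hg)$. We claim that, for nonzero $g,g_1,g_2\in M$,
\begin{equation}\label{claim}
\frac{JTg_1}{Jg_1}=\frac{JTg_2}{Jg_2}\qquad\text{and}\qquad\int_{\T\times\Omega}\Big(h-\frac{JTg}{Jg}\Big)|Jg|^p=0.
\end{equation}

Suppose first that $p\notin2\mathbb N$, and let $\|g\|_p=1$. Let $\mu_g$ be the probability measure on $\T\times\Omega$ with density $|Jg|^p$. The isometry $f\mapsto Jf/Jg$ transfers $P$ to a contractive projection on a subspace of $L^p(\mu_g)$, and this projection fixes $\one$. The image of $hg$ is the bounded function $h$. By Theorem \ref{ext}, $JTg/Jg$ is the $\mu_g$-conditional expectation of $h$ with respect to the $\sigma$-algebra generated by the functions $Jg'/Jg$, $g'\in M$. This gives the second identity. The $\sigma$-algebra does not depend on $g$, and the densities $d\mu_{g_1}/d\mu_{g_2}$ are measurable with respect to it. So the conditional expectation does not depend on $g$ either, which gives the first identity.

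Now let $p=2n$ with $n\geq2$. For $k\in\Ker P$ and $g\in M$, differentiation of $\|g+tk\|_p^p$ at its minimum $t=0$ gives
$$\int Jk\,(Jg)^{n-1}\,\ol{Jg}^{\,n}=0.$$
With $k=hg-Tg$ this is the second identity in \eqref{claim}. Polarizing, as in \cite{LRR,FGL}, we obtain
\begin{equation}\label{polar}
\int Jk\,Ja_1\cdots Ja_{n-1}\,\ol{Jb_1\cdots Jb_n}=0,\qquad a_i,b_i\in M.
\end{equation}
Put $k_i=hg_i-Tg_i\in\Ker P$ and
\begin{align*}
D&=(JTg_1\cdot Jg_2-Jg_1\cdot JTg_2)(Jg_1)^{n-2}\\
&=(Jg_1\cdot Jk_2-Jk_1\cdot Jg_2)(Jg_1)^{n-2}.
\end{align*}
Use the second expression for $D$ and the first for $\ol D$. Then \eqref{polar} gives $\int D\ol D=0$, and \eqref{claim} is proved.

Let $0\neq g\in M$. By \eqref{claim}, $(JTg)^2=Jg\cdot JT^2g$. A nondegenerate Gaussian measure on a finite-dimensional space has full support. Applying this to the span of $g(z)$, $Tg(z)$, $T^2g(z)$, we find that for almost every $z$,
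$$\la Tg(z),x\ra^2=\la g(z),x\ra\,\la T^2g(z),x\ra,\qquad x\in\HH.$$
Thus every vector orthogonal to $g(z)$ is orthogonal to $Tg(z)$, and so $Tg=rg$ for a scalar function $r$ on $\T$. By \eqref{claim}, $r$ is the same for all $g$. Hence $T^jg=r^jg$ for all $j$. Since $\|T\|\leq\|h\|_\infty$, Lemma \ref{power} shows that $r\in H^\infty$ and $\|r\|_\infty\leq\|h\|_\infty$.

Set $Rh=r$. Then $R$ is a unital linear contraction, and \eqref{module} holds. As $(Rh')g\in M$, we have $R(h\,Rh')\,g=P(h\,(Rh')g)=Rh\cdot Rh'\cdot g$. Finally, if $h_j\to0$ boundedly almost everywhere, then $\|(Rh_j)g\|_p\leq\|h_jg\|_p\to0$. So $Rh_j\to0$ boundedly in measure, and hence in the $w^*$-topology.
\end{proof}

\subsection{Step II: The Identification of the Range}

Let $w$ and $\eta$ be given by Lemma \ref{avg}, with $\eta=0$ if $\Ran R$ consists of constants. In the latter case, \eqref{module} and (H4) give $|g|^p=\|g\|_p^p\,w$ for $g\in M$, so again $\log w\in L^1$. In both cases $R=\E_w(\cdot|\eta)$ on $H^\infty$ and $\E(w|\eta)=\one$. By \eqref{module}, $M$ is invariant under multiplication by $a\circ\eta$ for every $a\in H^\infty$.

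Let $G$ be an outer function with $|G|^2=w$, and let $F=G^{2/p}$. For $u\in M/F$, the second identity in \eqref{module} reads
$$\int h|u|^pw\,dm=\int\E_w(h|\eta)\,|u|^pw\,dm=\int h\,\E_w(|u|^p|\eta)\,w\,dm,\qquad h\in H^\infty.$$
By (H4), \emph{$|u|$ is $\eta$-measurable for every $u\in M/F$}. In particular, $\int|u|^pdm=\int|u|^pw\,dm<\infty$.

Let $B$ be the space of bounded functions in $M/F$. By (H2), $B\subseteq H^\infty(\HH)$. If $\eta=0$, every $u\in M/F$ has constant modulus. Then $\KK=B=M/F$ is a closed subspace of $H^2(\HH)$, the formula $\Theta(z)x=x(z)$ defines an inner function, and $M=F\Theta\KK$.

Assume that $\eta\neq0$. We use the following truncation. Given $u\in M/F$ and $c>0$, write $|u|=b\circ\eta$. Let $a$ be the outer function with $|a|=\min(1,c/b)$ and $a(0)>0$. Then $(a\circ\eta)u\in B$, its modulus is at most $c$, and
\begin{equation}\label{trunc}
\|1-a\circ\eta\|_2^2\leq2-2a(0)\leq2\int\log^+(|u|/c)\,dm.
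\end{equation}
Letting $c\to\infty$, we see by dominated convergence that $FB$ is dense in $M$.

Let $\mathcal L$ be the closure of $B$ in $H^2(\HH)$. It is invariant under $\eta$, and its elements have $\eta$-measurable moduli. Following the wandering subspace method of P. R. Halmos \cite{Ha}, put $\KK=\mathcal L\ominus\eta\mathcal L$. Since $\eta(0)=0$, we have $\mathcal L=\bigoplus_{n\geq0}\eta^n\KK$. For $x\in\KK$, the $\eta$-measurable function $|x(\cdot)|^2$ is orthogonal to $\eta^n$ for all $n\neq0$, so it is constant. Hence $\Theta(z)x=x(z)$ defines an inner function, and
\begin{equation}\label{wold}
\mathcal L=\{\Theta(y\circ\eta):y\in H^2(\KK)\}.
\end{equation}

We check that $\KK\subseteq B$. Let $x\in\KK$ be a unit vector, and choose $u_j\in B$ converging to $x$ in $L^2(\HH)$. Since $\log^+|u_j|\leq|u_j-x|$, \eqref{trunc} shows that the truncations of $u_j$ at level $c=1$ converge to $x$ boundedly in measure. As $M$ is closed, $Fx\in M$.

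Thus the isometry $V$ of Lemma \ref{triple} maps polynomials into $M$. By \eqref{wold}, its range contains the dense subspace $FB$ of $M$. We conclude that
\begin{equation}\label{range}
M=\{F\Theta(y\circ\eta):y\in H^p(\KK)\}.
\end{equation}

\subsection{Step III: The Identification of the Projection}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $u\in H^\infty(\HH)$. By Step II, $P(Fu)=Fv$, where $v=\Theta(y\circ\eta)$ and $y\in H^p(\KK)$. Put $k=u-v$, and fix a unit vector $x\in\KK$. We have $k\in L^{\max(p,1)}(w\,dm;\HH)$; for $p<1$ this is Lemma \ref{square} with $d\mu=w\,dm$ and $e=\Theta x$.

For $n\geq1$ and $|t|<1/2$, let $e_t=(1+t\eta^n)\Theta x$. Then $Fe_t\in M$ and $Fk\in\Ker P$, so the function $s\mapsto\int|e_t+sk|^pw\,dm$ has a minimum at $s=0$. Since $1/2\leq|e_t|\leq3/2$,
$$\big||e_t+sk|^p-|e_t|^p\big|\leq C|s|\big(|k|+|k|^{\max(p,1)}\big),\qquad|s|\leq1.$$
We may therefore differentiate at $s=0$, and we obtain
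$$\int(1+t\eta^n)^{p/2-1}(1+\bar t\bar\eta^n)^{p/2}\la k,\Theta x\ra\,w\,dm=0.$$
As in \cite[Section 2]{FGL2}, expand in powers of $t$ and $\bar t$. Because $p\neq2$, the coefficients of $1$, $t$ and $\bar t$ show that $\la k,\Theta x\ra w$ annihilates $\one$, $\eta^n$ and $\bar\eta^n$. Hence $\E_w(\Theta^*k|\eta)=0$, that is,
$$y\circ\eta=\E_w(\Theta^*u|\eta).$$
This proves that $P=P_{\eta,G,\Theta}$ on $FH^\infty(\HH)$. If $\eta\neq0$, it also shows that $y\in H^\infty(\KK)$, so \eqref{orth} holds by Lemma \ref{triple}. Thus $(\eta,G,\Theta)\in\X(\HH)$, and $M=H^p_{\eta,G,\Theta}$ by Step II.

Finally, let $p<1$ and $\eta\neq0$. Applying \eqref{module} to $g=F\Theta x$, we get
$$\int|\E_w(h|\eta)|^pw\,dm\leq\int|h|^pw\,dm,\qquad h\in H^\infty.$$
Neither side changes when $h$ is multiplied by $\bar\eta^n$. By (H5), the inequality holds for trigonometric polynomials, and by continuity for all $h\in L^1(w\,dm)$. We are now in the situation of And\^o's theorem for $p<1$ \cite{An}, and can conclude directly. For a measurable set $A$, the function $b=\E_w(\one_A|\eta)$ satisfies $0\leq b\leq1$ and $\int b^pw\,dm\leq\int bw\,dm$. So $b$ takes only the values $0$ and $1$. Then $b$ and $\one_A$ have the same norm in $L^2(w\,dm)$, whence $b=\one_A$.

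Every measurable function is therefore $\eta$-measurable. It follows that $w=\E(w|\eta)=\one$, and that $P$ is multiplication by $\Pi=\Theta\Theta^*$ on $H^\infty(\HH)$. For $e\in\HH$, the function $\la\Pi e,e\ra$ is real and belongs to $H^\infty$, so it is constant. Hence $\Pi$ is a constant orthogonal projection.
\end{proof}

\section{\texorpdfstring{Contractive Projections on $H^\infty(\HH)$}{Contractive Projections on H-infinity(H)}}

The operators in Theorem \ref{hilb}(2) are $w^*$-continuous contractive projections with Hilbertian range, since $f\mapsto\int\Theta^*f\,w\,dm$ is a contractive left inverse of the isometry $x\mapsto\Theta x$. In view of Theorem \ref{suff}, only necessity remains to be proved.

Let $P$ be a $w^*$-continuous contractive projection on $H^\infty(\HH)$, and let $M$ be its range, which is $w^*$-closed. Let $N$ be the space of $w^*$-continuous functionals $\lambda$ with $\lambda\circ P=\lambda$. It separates the points of $M$.

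For $f\in L^\infty(\HH)$ and $k\in L^1(\HH)$, write $[f,k]=\int\la f,k\ra\,dm$. Let $Z\subseteq L^1(\HH)$ be the annihilator of $H^\infty(\HH)$. Fix a conjugation $\mathcal C$ of $\HH$ and put $Uk=\bar z\,\mathcal Ck$. Then $U$ is a conjugate-linear isometric involution of $L^1(\HH)$, and $UZ=H^1(\HH)$. In particular, a nonzero element of $Z$ is nonzero almost everywhere.

\subsection{Step I: Conditional Expectations Attached to Functionals}

We recall the duality theory of extremal problems \cite[Chapter IV]{Ga} in the form we need. Let $\lambda\neq0$ be a $w^*$-continuous functional on $H^\infty(\HH)$. Restrict it to the polynomials, and extend the restriction to $C(\T;\HH)$ by the Hahn--Banach theorem. The resulting vector measure is absolutely continuous, by the F. and M. Riesz theorem applied to each coordinate. So $\lambda=[\,\cdot\,,k_\lambda]$ with $\|k_\lambda\|_1=\|\lambda\|$. By compactness there is $g_\lambda$ in the unit ball with $\lambda(g_\lambda)=\|\lambda\|$. Put $w_\lambda=|k_\lambda|$ and $\Delta_\lambda=\{w_\lambda>0\}$. Equality in the Cauchy--Schwarz inequality gives
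$$k_\lambda=w_\lambda g_\lambda,\qquad|g_\lambda|=1\ \text{ on }\Delta_\lambda.$$
By (H1), $g_\lambda$ is unique. Since $\int hw_\lambda\,dm=\lambda(hg_\lambda)$ for $h\in H^\infty$, (H4) shows that $w_\lambda$ and $k_\lambda$ are unique too.

\begin{lemma}\label{local}
Let $0\neq\lambda\in N$. Then $g_\lambda\in M$, and there is a $\sigma$-algebra $\FF_\lambda$ on $\Delta_\lambda$ whose conditional expectation $\E_\lambda$, taken for the measure $w_\lambda\,dm$, satisfies
\begin{equation}\label{loc}
\la Pf,g_\lambda\ra=\E_\lambda\la f,g_\lambda\ra\quad\text{on }\Delta_\lambda,\qquad f\in H^\infty(\HH).
\end{equation}
Moreover, if $N'\subseteq N\setminus\{0\}$ is norm dense in $N$, then the functions $g_\lambda$, $\lambda\in N'$, span a $w^*$-dense subspace of $M$.
\end{lemma}

\begin{proof}
Since $\lambda(Pg_\lambda)=\|\lambda\|$, uniqueness gives $Pg_\lambda=g_\lambda$. For $0\leq u\in L^\infty(\Delta_\lambda)$, the functional $f\mapsto\int u\la Pf,g_\lambda\ra w_\lambda\,dm$ has norm $\int uw_\lambda\,dm$ and attains it at $g_\lambda$. Hence there is an integrable $\rho_u\geq0$, carried by $\{|g_\lambda|=1\}$, such that
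\begin{equation}\label{markov}
\int u\la Pf,g_\lambda\ra\,w_\lambda\,dm=\int\la f,g_\lambda\ra\,\rho_u\,dm,\qquad f\in H^\infty(\HH).
\end{equation}
Taking $f=hg_\lambda$ and using (H4), we see that $\rho_u$ is determined by \eqref{markov}. So it is additive and positively homogeneous in $u$, and $\rho_{\one}=w_\lambda$. In particular, $\rho_u\leq\|u\|_\infty w_\lambda$.

Thus $Wu=\rho_u/w_\lambda$ extends to a positive unital operator on $L^\infty(\Delta_\lambda)$ that preserves integrals against $w_\lambda\,dm$. Replacing $f$ by $Pf$ in \eqref{markov} shows that $\rho_{Wu}=\rho_u$, that is, $W^2=W$. As $|Wu|^2\leq W(|u|^2)$, the operator $W$ is contractive in $L^2(w_\lambda\,dm)$. By Bahadur's theorem it is a conditional expectation $\E_\lambda$. Its symmetry turns \eqref{markov} into \eqref{loc}.

For the last assertion, it suffices by the Hahn--Banach theorem to show that any $\tau\in N$ annihilating all $g_\lambda$, $\lambda\in N'$, is zero. For such $\tau$ and $\lambda$,
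$$\|\lambda\|=(\lambda-\tau)(g_\lambda)\leq\|\lambda-\tau\|.$$
Letting $\lambda\to\tau$ gives $\tau=0$.
\end{proof}

For $u\in L^\infty(\FF_\lambda)$, define $\lambda_u(f)=\int u\la f,k_\lambda\ra\,dm$. For $h\in H^\infty$, define a linear map $L_h:N\to N$ by $(L_h\sigma)(f)=\sigma(hPf)$. It follows from \eqref{loc} that
\begin{equation}\label{action}
\lambda_u\in N\qquad\text{and}\qquad L_h\lambda_u=\lambda_{u\,\E_\lambda h}.
\end{equation}

\subsection{Step II: Commutation with an Inner Function}

Formula \eqref{loc} controls only one component of $Pf$, and only on $\Delta_\lambda$. We obtain global information by comparing two functions that represent the same functional. Call a nonzero $\lambda\in N$ \emph{rich} if $\Delta_\lambda$ can be partitioned into three sets of positive measure from $\FF_\lambda$.

\begin{lemma}\label{rich}
If $\lambda$ is rich, there is an averaging operator $R_\lambda$ such that $R_\lambda h=\E_\lambda h$ on $\Delta_\lambda$ for every $h\in H^\infty$.
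\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be such a partition. Put $u=\one_{A_1}-\one_{A_2}$ and $\sigma=\lambda_u$. Since $\sigma(hg_\lambda)=\int huw_\lambda\,dm$, (H4) shows that $\sigma\neq0$. Fix $h\in H^\infty$, and let $r=\E_\lambda h$ and $s=\E_\sigma h$, both extended by zero. We compute $L_h^n\sigma$ from \eqref{action} in two ways, as $\sigma_{s^n}$ and as $\lambda_{ur^n}$. This gives
\begin{equation}\label{bn}
b_n:=\bar s^{\,n}k_\sigma-\bar r^{\,n}uk_\lambda\in Z,\qquad n\geq0.
\end{equation}
If $b_0=0$, then $g_\sigma=g_\lambda$ on $A_1$ and $g_\sigma=-g_\lambda$ on $A_2$, contrary to (H1). Hence $b_0\neq0$ almost everywhere.

On $A_3$ we have $b_n=\bar s^{\,n}b_0$. Also, $\|b_n\|_1\leq C\|h\|_\infty^n$. Lemma \ref{power}, applied to $Ub_n$, provides $a\in H^\infty$ with $\|a\|_\infty\leq\|h\|_\infty$ such that $b_n=\bar a^{\,n}b_0$ on all of $\T$. Comparing this with \eqref{bn}, we find
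$$0=b_2-(\bar s+\bar a)b_1+\bar s\bar a\,b_0=-(\bar r-\bar s)(\bar r-\bar a)\,uk_\lambda.$$
So at almost every point of $A_1\cup A_2$, either $r=a$ or $r=s$. Where $r=s$ we have $\bar ab_0=b_1=\bar rb_0$, and again $r=a$.

Interchanging $A_2$ and $A_3$ gives a function in $H^\infty$ equal to $r$ on $A_1\cup A_3$, and it coincides with $a$ by (H1). Thus $r=a$ on $\Delta_\lambda$, and we set $R_\lambda h=a$. The algebraic properties of an averaging operator hold on $\Delta_\lambda$, hence everywhere. If $h_j\to0$ boundedly almost everywhere, then every $w^*$-cluster point of $(R_\lambda h_j)$ vanishes on $\Delta_\lambda$, and so is zero.
\end{proof}

\begin{proposition}\label{dich}
Either $\FF_\lambda$ is trivial for every nonzero $\lambda\in N$, or there is an inner function $\eta$ with $\eta(0)=0$ such that
$$P(\eta f)=\eta Pf,\qquad f\in H^\infty(\HH),$$
and such that $\eta|_{\Delta_\lambda}$ is $\FF_\lambda$-measurable for every nonzero $\lambda\in N$.
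\end{proposition}

\begin{proof}
Suppose first that no functional is rich. Then each $\FF_\lambda$ is generated by one or two atoms. For an atom $A$, the functional $\lambda_{\one_A}$ is nonzero and attains its norm at $g_\lambda$. By \eqref{action}, it is a joint eigenvector of the maps $L_h$, and the eigenvalue is the $w_\lambda$-average of $h$ over $A$. By (H4), different atoms of $\FF_\lambda$ give different joint eigenvalues.

Assume that some $\FF_\lambda$ has two atoms $A_1,A_2$, and let $\sigma=\lambda_{\one_{A_1}}-\lambda_{\one_{A_2}}$. A decomposition into joint eigenvectors with different eigenvalues is unique. So $\sigma\neq0$, and $\FF_\sigma$ has two atoms $B_1,B_2$ with
$$\sigma_{\one_{B_1}}=\lambda_{\one_{A_1}},\qquad\sigma_{\one_{B_2}}=-\lambda_{\one_{A_2}}.$$
Uniqueness of extremal functions gives both $g_\sigma=g_\lambda$ and $g_\sigma=-g_\lambda$, a contradiction. Hence every $\FF_\lambda$ is trivial.

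Now suppose that $\lambda$ is rich. The range of $R_\lambda$ contains a nonconstant function. Otherwise $\E_\lambda$ would map all trigonometric polynomials to constants, and $\FF_\lambda$ would be trivial. By Lemma \ref{avg}, $R_\lambda\eta=\eta$ for an inner function $\eta$ with $\eta(0)=0$. Observe that, for any nonzero $\sigma\in N$,
\begin{equation}\label{impl}
\E_\sigma\eta=\eta\ \text{ on }\Delta_\sigma\quad\Longrightarrow\quad\eta g_\sigma\in M.
\end{equation}
Indeed, \eqref{loc} then gives $\la P(\eta g_\sigma),g_\sigma\ra=\eta$ on $\Delta_\sigma$. As $|P(\eta g_\sigma)|\leq1$, this forces $P(\eta g_\sigma)=\eta g_\sigma$ on $\Delta_\sigma$, and hence everywhere. In particular, $\eta g_\lambda\in M$.

Let $\sigma\in N$ satisfy $\sigma(g_\lambda)\neq0$, and put $c=\la g_\lambda,g_\sigma\ra$ on $\Delta_\sigma$. The set $A=\{c\neq0\}$ has positive measure. Since $g_\lambda$ and $\eta g_\lambda$ lie in $M$, \eqref{loc} shows that $c$ and $\eta c$ are $\FF_\sigma$-measurable. So $A\in\FF_\sigma$, and $\eta\one_A$ is $\FF_\sigma$-measurable. The level sets of $\eta$ are null, so $\sigma$ is rich. The function $R_\sigma\eta\in H^\infty$ equals $\eta$ on $A$, and hence everywhere. By \eqref{impl}, $\eta g_\sigma\in M$.

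These functionals $\sigma$ are dense in $N$, so Lemma \ref{local} gives $\eta M\subseteq M$. Now for every nonzero $\sigma\in N$, the function $\eta=\la\eta g_\sigma,g_\sigma\ra$ on $\Delta_\sigma$ is $\FF_\sigma$-measurable, by \eqref{loc}. Therefore
$$\sigma(\eta Pf)=\sigma_\eta(Pf)=\sigma_\eta(f)=\sigma(\eta f)=\sigma(P(\eta f)).$$
Both $\eta Pf$ and $P(\eta f)$ belong to $M$, so they are equal.
\end{proof}

\subsection{Step III: The Two Alternatives}

The next two propositions complete the proofs of Theorems \ref{main} and \ref{hilb}.

\begin{proposition}
In the first alternative of Proposition \ref{dich}, $P$ has the form given in Theorem \ref{hilb}(2).
\end{proposition}

\begin{proof}
By \eqref{action}, every nonzero $\lambda\in N$ is an eigenvector of $L_h$, with eigenvalue $\int hw_\lambda\,dm/\|\lambda\|$. So $L_h$ is a scalar. By (H4), the probability density $w=w_\lambda/\|\lambda\|$ does not depend on $\lambda$. Let $\Delta=\{w>0\}$. By \eqref{loc},
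\begin{equation}\label{flat}
\la Pf,g\ra=\int\la f,g\ra\,w\,dm\quad\text{on }\Delta,\qquad f\in H^\infty(\HH),
\end{equation}
whenever $g$ is one of the functions $g_\lambda$. By Lemma \ref{local}, this extends to all $g\in M$. In particular, $|g|$ is constant on $\Delta$ for $g\in M$, and the constant is nonzero if $g\neq0$.

Suppose that $g\in M$ and $|g|=1$ on $\Delta$. By \eqref{flat}, $\lambda=[\,\cdot\,,wg]$ is a nonzero element of $N$. It is also represented by $k_\lambda=\|\lambda\|wg_\lambda$. Evaluating both representations at $g-\|\lambda\|g_\lambda$, we see that this function vanishes on $\Delta$, and hence everywhere. Comparing moduli on $\Delta$ gives $\|\lambda\|=1$, so $\|g\|_\infty=1$.

Thus $|g|=\|g\|_\infty$ on $\Delta$ for all $g\in M$. So $\KK=M$ is a separable Hilbert space with the inner product of $L^2(w\,dm;\HH)$, and $\Theta(z)g=g(z)$ is contractive on $\D$ and isometric on $\Delta$. Finally, \eqref{flat} says that $Pf=\Theta\int\Theta^*f\,w\,dm$.
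\end{proof}

\begin{proposition}
In the second alternative of Proposition \ref{dich}, $P$ is the restriction of $P_{\theta,G,\Theta}$ for some $(\theta,G,\Theta)\in\X(\HH)$ with $\theta\neq0$.
\end{proposition}

\begin{proof}
Let $\mathcal D=\bigcup_n\bar\eta^nH^\infty(\HH)$. The formula $\widetilde P(\bar\eta^nf)=\bar\eta^nPf$ defines a contractive projection on $\mathcal D$ that commutes with $\eta$ and $\bar\eta$. Since $\eta$ is $\FF_\lambda$-measurable, \eqref{loc} remains valid for $\widetilde P$ on $\mathcal D$.

We first construct a preadjoint. Let $Y$ be the space of those $k\in L^1(\HH)$ for which there is $Sk\in L^1(\HH)$ with
$$[\widetilde Pf,k]=[f,Sk],\qquad f\in\mathcal D.$$
By (H5), $Sk$ is unique and $\|Sk\|_1\leq\|k\|_1$. Hence $Y$ is closed. It contains:
\begin{enumerate}
\item[(i)] $uk_\lambda$, for $u\in L^\infty$ and $0\neq\lambda\in N$, with $S(uk_\lambda)=(\E_\lambda u)k_\lambda$ by \eqref{loc};
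\item[(ii)] every $k$ such that $\la g,k\ra=0$ for all $g\in M$, with $Sk=0$.
\end{enumerate}

Let $v\in L^\infty(\HH)$ annihilate $Y$. By (i), $\la v,g_\lambda\ra=0$ on $\Delta_\lambda$ for every $\lambda$. Consider the nonzero functionals $\lambda=[P\,\cdot\,,q]$, where $q$ is a trigonometric polynomial. They are dense in $N$. For large $n$, such a $\lambda$ vanishes on $\eta^nH^\infty(\HH)$, because $P$ commutes with $\eta$ and $\eta(0)=0$. This means that $\bar\eta^nk_\lambda\in Z$, and so $\Delta_\lambda=\T$. By Lemma \ref{local}, $\la g,v\ra=0$ for all $g\in M$. Then $v\in Y$ by (ii), so $[v,v]=0$. We conclude that $Y=L^1(\HH)$.

Thus $S$ is a contractive projection on $L^1(\HH)$ that commutes with $\eta$ and $\bar\eta$. It preserves $Z$, since $\widetilde P$ preserves $H^\infty(\HH)$. Hence $S'=USU$ is a contractive projection that commutes with $\eta$ and preserves $H^1(\HH)$. Its restriction to $H^1(\HH)$ is nonzero, because $\bigcup_n\bar\eta^nH^1(\HH)$ is dense in $L^1(\HH)$. By Theorem \ref{nec} with $p=1$, there is $(\theta,G,\Psi)\in\X(\HH)$ such that, with $w=|G|^2$,
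\begin{equation}\label{sprime}
S'k=G^2\,\Psi\,\E_w\big(\Psi^*k/G^2\,\big|\,\theta\big),\qquad k\in H^1(\HH).
\end{equation}
The range $H^1_{\theta,G,\Psi}$ is invariant under $\eta$. So for a unit vector $x$ in the initial space $\KK$ of $\Psi$, we have $\eta x=y\circ\theta$ with $y\in H^1(\KK)$. Thus $\eta$ is $\theta$-measurable, and in particular $\theta\neq0$. Both sides of \eqref{sprime} now commute with $\bar\eta$, so the formula holds on all of $L^1(\HH)$.

Choose a conjugation $\mathcal C'$ of $\KK$, and define an isometry-valued function on $\T$ by
$$\Theta=\theta\,\bar z\,(\ol G/G)\,\mathcal C\Psi\mathcal C'.$$
Then $G\Theta x=\theta\,U(G\Psi\mathcal C'x)$ for $x\in\KK$. The involution $\theta U$ exchanges $H^2(\HH)$ and $L^2(\HH)\ominus\theta H^2(\HH)$, so it preserves their intersection $H^2(\HH)\ominus\theta H^2(\HH)$. Hence $G\Theta x$ lies in this intersection. By (H2), $\Theta$ is inner, and $(\theta,G,\Theta)\in\X(\HH)$.

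Conjugating \eqref{sprime} by $U$ and using $\ol G^{\,2}=w\,\ol G/G$, we obtain
$$Sk=w\,\Theta\,\E_w\big(\Theta^*k/w\,\big|\,\theta\big).$$
Therefore $[Pf,k]=[f,Sk]=[\Theta\,\E_w(\Theta^*f|\theta),k]$ for all $f\in H^\infty(\HH)$ and $k\in L^1(\HH)$, as required.
\end{proof}

\section{Appendix}

We derive the corollaries and show that $w^*$-continuity is needed.

\begin{proof}[Proof of Corollary \ref{corsmall}]
The only nonzero orthogonal projection of $\C$ is the identity, so the first assertion follows from Theorems \ref{main} and \ref{hilb}. If $P$ has rank one and fixes $\one$, then $F\Theta$ is constant in Theorem \ref{hilb}(3). So $w=\one$, and $Pf=\int f\,dm=f(0)$ on the dense subspace $H^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpre}]
Let $Q$ be a contractive projection on $L^1/H^1_0$ of rank greater than one. By Theorems \ref{main} and \ref{hilb}, $\Ran Q^*=H^\infty_{\eta,G,\Theta}$ with $\eta\neq0$ and $\KK=\C$. Restriction identifies $\Ran Q^*$ with $(\Ran Q)^*$, isometrically and for the $w^*$-topologies. The map $y\mapsto\Theta(y\circ\eta)$ is a $w^*$-continuous isometry of $H^\infty$ onto $\Ran Q^*$. It is therefore the adjoint of an isometry of $\Ran Q$ onto $L^1/H^1_0$.
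\end{proof}

\begin{proof}[Proof of Corollary \ref{cortype}]
By Theorem \ref{nec} and Lemma \ref{triple}, each range is isometric to $\KK$ or to $H^p(\KK)$. The boundary values of $\Theta$ are isometries, so $\dim\KK\leq\dim\HH$. The projections $f\mapsto\Pi f(0)$ and $f\mapsto\Pi f$ realize all these spaces. The extension to $L^p(\HH)$ is provided by Theorem \ref{suff}.
\end{proof}

\noindent{\bf Example.} Let $a_\pm=(1\pm z)^2/4$, so that $|a_+|+|a_-|=1$ on $\T$. For $f\in H^\infty$, let $\chi_\pm(f)$ be the limit of $f(\pm(1-1/n))$ along a fixed free ultrafilter. Then
$$Pf=\chi_+(f)\,a_++\chi_-(f)\,a_-$$
is a contractive projection on $H^\infty$, of the finite rank kind studied in \cite{Wo}. Its range is $\C^2$ with the maximum norm, which is neither Hilbertian nor isometric to $H^\infty$.

\end{document}
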